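# Robust Sampled-Data Regulation of Nonlinear Systems: The Best Accuracy for a Given Regulator Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best steady-state accuracy achievable by a regulator of given order is determined for plants with unstructured nonlinear uncertainty and periodically sampled measurements. The plant may be multivariable, unstable, non-minimum-phase, and detectable only through extra measurements that do not vanish in steady state. Let the exosystem have $\ell$ frequencies satisfying a generic Diophantine condition, and let the uncertainty be $s$ times differentiable. We first prove that every continuous regulator of order $\nu$, even a nonlinear, time-varying or adaptive one, leaves a worst-case error of at least a constant times $\nu^{-s/\ell}$. We then construct a linear regulator attaining this rate for all uncertainties whose incremental gain is below a threshold independent of $\nu$. The sampling period can be arbitrarily large, subject to a non-aliasing condition that is also necessary. For analytic uncertainty the optimal error is $\exp(-\Theta(\nu^{1/\ell}))$. Finally, the memory that a finite-state regulator needs for accuracy $\varepsilon$ is shown to be $\varepsilon^{-\ell/s}$ bits, up to a logarithmic factor.

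## 1 Introduction

An output regulator must suppress the effect of persistent exogenous signals on the regulation errors of an uncertain plant. For linear systems, the internal model principle says how large it has to be: one copy of the exosystem per error is necessary and, together with a stabilizer, sufficient [1]. Sampling does not change this picture. Generalized hold devices give exact regulation between samples [2,3]. Wang, Marconi and Kellett [4] obtained robust exact regulation with arbitrarily large sampling periods and non-vanishing extra measurements, by combining such a device with a washout filter.

For nonlinear plants, exact regulators are known when the steady-state inputs belong to a known finite-dimensional family [5,6]. Sampled-data designs rely on an immersion assumption [7] or on fast sampling [8]. Under unstructured uncertainty, however, Bin, Astolfi and Marconi [9] showed that there may be no smooth finite-dimensional regulator that is robustly exact.

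Attention has therefore turned to approximate regulation. Examples are harmonic internal models [10,11], identification-based internal models [12], and a recent data-driven design for almost periodic signals [13]. The closest result is [10], which treats periodic signals and minimum-phase plants with continuous measurements. There the $L^2$ error decreases as oscillators are added, while the domain of attraction is preserved.

These works give upper bounds for particular designs. They leave open the question that takes the place of the internal model principle once exactness is lost: *how small can the error be made with $\nu$ regulator states?* In particular, it is not known whether nonlinear or adaptive internal models can do essentially better than linear ones, or whether slow sampling degrades the rate.

This paper answers these questions for nonlinear perturbations of linear plants with the measurement structure of [4]. For $\ell$ exosystem frequencies and $C^s$ uncertainty, the least worst-case error over all continuous regulators of order $\nu$ satisfies

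$$c_1\nu^{-s/\ell}\le \mathcal E(\nu)\le c_2\nu^{-s/\ell}.$$

The lower bound needs no assumption on the nominal plant or on the structure of the regulator. The upper bound is attained by a linear regulator, and the exponent does not depend on the sampling period. The main difficulty in the design is that sampling folds the harmonics of the exosystem densely onto the unit circle. We show that arbitrarily many of them can still be embedded in the regulator while the peak gain of the loop stays bounded.

Several ingredients have a long history. The Borsuk–Ulam theorem is a standard tool for nonlinear widths [14], and our counting argument follows the theory of $\varepsilon$-entropy [15], which Zames brought to system theory [16]. The regulator combines the hold and washout structure of [4] with low-gain tuning [17]. Its tapered weights are those of de la Vallée Poussin [18], and play a role similar to the low-pass filter of repetitive control [19].

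Section 2 states the problem. Section 3 proves the lower bound, and Section 4 constructs a regulator that attains it. Section 5 treats finite-state regulators. An example and conclusions follow in Sections 6 and 7. The longer proofs are in the appendices.

## 2 Problem Statement

Consider the system

$$
\begin{aligned}
\dot\theta&=\omega,\\
\dot x&=Ax+Bu+\Delta_x(v,\theta),\qquad v=Hx,\\
y&=Cx+\Delta_y(v,\theta),
\end{aligned}\tag{1}
$$

with exosystem phases $\theta\in\mathbb T^\ell=(\mathbb R/2\pi\mathbb Z)^\ell$, state $x\in\mathbb R^n$, input $u\in\mathbb R^m$ and measurements $y=\mathrm{col}(e,y_m)\in\mathbb R^q$. Here $e\in\mathbb R^{q_e}$ is the regulation error, $y_m$ collects the extra measurements, and $C=\mathrm{col}(C_e,C_m)$. The matrices and the frequency vector $\omega$ are known. The phases are not measured, and $y$ is available only at the times $t_j=jT$.

The function $\Delta=\mathrm{col}(\Delta_x,\Delta_y)$ is unknown. It contains the references, the disturbances and the nonlinear modelling errors. Fix $\delta\ge0$ and $\rho>0$. We assume $|\partial_v\Delta|\le\delta$ and consider two uncertainty sets $\mathcal D$:

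- $\mathcal D_s$, for an integer $s\ge1$: $\Delta$ is $C^s$ and $|\partial^\alpha\Delta(v,\theta)|\le\rho(1+|v|)$ for $|\alpha|\le s$;
- $\mathcal D_{\rm an}$: $|\partial^\alpha\Delta(v,\theta)|\le\rho^{|\alpha|+1}|\alpha|!\,(1+|v|)$ for all $\alpha$.

A *regulator of order $\nu$* is a system

$$
z_j=\Phi_j(z_{j-1},y(t_j)),\qquad u(t)=\Psi_j(t,z_j),\quad t\in[t_j,t_{j+1}),\tag{2}
$$

with $z_j\in\mathbb R^\nu$ and $z_{-1}=0$. The maps $\Phi_j$ are continuous, and $\Psi_j$ is continuous on $[t_j,t_{j+1}]\times\mathbb R^\nu$. Every hybrid regulator with continuous flow, jump and output maps has this form, where $\nu$ counts its analog and digital states together. Some restriction such as continuity is needed, since a discontinuous map can pack any number of states into one real variable.

The quantity to be determined is

$$
\mathcal E(\nu)=\inf\ \limsup_{t\to\infty}\ \sup|e(t)|.\tag{3}
$$

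The infimum is over all regulators of order $\nu$. The supremum is over $\Delta\in\mathcal D$, all $\theta(0)$, and $|x(0)|\le1$. Convergence is thus required to be uniform over the uncertainty set. Section 5 drops both continuity and uniformity.

We write $\|\cdot\|$ for the supremum norm. For $k\in\mathbb Z^\ell$, let $|k|=\max_h|k_h|$ and $\omega_k=k\cdot\omega$. Let $\mathcal P_N$ be the space of real trigonometric polynomials on $\mathbb T^\ell$ with harmonics $|k|\le N$. In the scalar case its dimension is $D_N=(2N+1)^\ell$. We use the inequalities of Bernstein and Jackson [18]:

$$
\|\partial^\alpha g\|\le N^{|\alpha|}\|g\|\quad(g\in\mathcal P_N),\qquad
\mathrm{dist}(f,\mathcal P_N)\le cN^{-s}\|f\|_{C^s}.\tag{4}
$$

The letter $c$ denotes positive constants that may change from line to line. They never depend on the order or on the tuning parameters of the regulator.

**Assumption 1.** Let $A_D=e^{AT}$.

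1. $(A,B)$ is stabilizable and $(A_D,C)$ is detectable.
2. $A$ has no eigenvalue on the imaginary axis.
3. There is a real rational matrix $U(\lambda)$, without imaginary poles, such that $X(\lambda)=(\lambda I-A)^{-1}BU(\lambda)$ satisfies $C_eX=I$ and $HX$ is proper.

**Assumption 2.** There are $\kappa>0$ and $\tau\in[0,\ell)$ such that $|\omega_k|\ge\kappa|k|^{-\tau}$ for all $k\ne0$.

Assumption 2 holds for every $\omega\neq0$ if $\ell=1$, and for almost every $\omega$ otherwise. We call $T$ *aliasing* if $\omega_kT\in2\pi\mathbb Z$ for some $k\neq0$. Only countably many periods are aliasing.

**Remark 1.** Suppose $W(\lambda)=C_e(\lambda I-A)^{-1}B$ has full row rank on the imaginary axis, and take $U(\lambda)=W(-\lambda)^\top[W(\lambda)W(-\lambda)^\top]^{-1}$. Then item 3 holds in two important cases.

- If $C_eB$ has full row rank, it holds with $H=I$, so the uncertainty may depend on the whole state.
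- For any relative degree, it holds with $H=C_e$, which is the output feedback form.

Right half-plane zeros are allowed in both cases. The terms $Pw$ and $Qw$ produced by a neutrally stable linear exosystem, as in [4], are trigonometric polynomials in $\theta$. They are covered because $\rho$ need not be small.

## 3 A Limit Valid for All Regulators

The idea is to compare the number of harmonics that the uncertainty can create with the number of data that the regulator holds or receives. The following lemma, proved in Appendix A, shows that about $N^\ell$ harmonics become visible on a window containing far fewer samples.

**Lemma 1.** *Under Assumption 2 there are integers $J_N=O((N\log N)^\tau)$ such that, for all large $N$, every scalar $g\in\mathcal P_N$ and every closed interval $I$ of length $J_NT$,*

$$\max_{t\in I}|g(\omega t)|\ge\tfrac12\|g\|.$$

**Theorem 1.** *Suppose Assumption 2 holds. For any $A,B,C,H,T,\delta,\rho$ there is $c_1>0$ such that, for all $\nu\ge1$,*

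$$
\mathcal E(\nu)\ge c_1\nu^{-s/\ell}\ \text{ for }\mathcal D_s,\qquad
\mathcal E(\nu)\ge \exp(-\nu^{1/\ell}/c_1)\ \text{ for }\mathcal D_{\rm an}.
$$

*Proof.* Since $\tau<\ell$, we have $J_N=o(D_N)$. We can therefore choose $N\le c\nu^{1/\ell}$ for which Lemma 1 applies and

$$D_N>\nu+n+J_N.$$

Let $a=\rho N^{-s}$ for $\mathcal D_s$, and $a=\rho e^{-N/\rho}$ for $\mathcal D_{\rm an}$. For scalar $g\in\mathcal P_N$ with $\|g\|\le a$, consider the plant

$$
\Delta_x=0,\qquad \Delta_y=\mathrm{col}(g(\theta),0,\dots,0),\qquad x(0)=0,\quad\theta(0)=0.\tag{5}
$$

By (4), it belongs to $\mathcal D$.

Fix a regulator of order $\nu$ and an index $j$. On the sphere $\|g\|=a$, define

$$
g\mapsto\big(z_{j-1},\ x(t_j),\ g(\omega t_j),\dots,g(\omega t_{j+J_N-1})\big).
$$

This map is continuous. Its domain is a sphere of dimension $D_N-1$, and its values lie in a Euclidean space of dimension at most $D_N-1$. By the Borsuk–Ulam theorem, it takes the same value at some pair $g$ and $-g$.

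The two corresponding plants have the same $z_{j-1}$, $x(t_j)$ and $y(t_j)$. They therefore have the same $z_j$, and the same $u$ and $x$ up to $t_{j+1}$. Repeating this step shows that their states coincide on $[t_j,t_{j+J_N}]$. On that interval the first components of their errors differ by $2g(\omega t)$. By Lemma 1, one of the two errors reaches $a/2$. Since $j$ is arbitrary, $\mathcal E(\nu)\ge a/2$. ∎

**Remark 2.** Sampling is essential here. For $\dot x=u$ and $e=x+g(\theta)$, the continuous feedback $u=-k_0e$ has order zero and leaves an error $O(1/k_0)$.

Perturbing the output is not essential. Take $\xi$ with $C_e\xi\neq0$, and set $\Delta_y=0$, $\Delta_x=(\omega\cdot\nabla g)\xi-gA\xi$ and $x(0)=g(0)\xi$. The same proof, applied to $x-g\xi$, gives the lower bound $c\nu^{-(s+1)/\ell}$.

**Remark 3.** The argument also extends the count of [1] to all regulators (2). Let a neutrally stable linear exosystem have a minimal polynomial of degree $d_S$ and no eigenvalue in common with $A$. The references it generates form a shift-invariant space of dimension $d_Sq_e$.

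If $\nu<d_Sq_e$, the Borsuk–Ulam theorem gives references $\pm g$ of unit norm with the same $z_j$. On $[t_j,t_{j+1})$ the two errors differ by $2g(t)+C_ee^{At}\xi$ for some $\xi$. Since the spectra are disjoint, the supremum of this difference is bounded below independently of $j$, $g$ and $\xi$. Uniform asymptotic regulation therefore requires $\nu\ge d_Sq_e$.

The next result, proved in Appendix B, shows that the non-aliasing condition and item 2 of Assumption 1 cannot be dropped.

**Proposition 1.** *Suppose Assumption 2 holds. Then $\inf_\nu\mathcal E(\nu)>0$ in each of the following cases:*

1. *$T$ is aliasing;*
2. *$H=I$, $\delta>0$, and $A\xi=i\sigma_0\xi$ for some real $\sigma_0\ne0$ and some $\xi$ with $C_e\xi\neq0$.*

## 4 Optimal Regulator Design Using Generalized Hold Devices

Assumption 1 is in force throughout this section.

### 4.1 Problem Transformation

Replace $\Delta$ in (1) by an external signal $d=\mathrm{col}(d_x,d_y)$:

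$$
\dot x=Ax+Bu+d_x,\qquad y=Cx+d_y,\qquad v=Hx.\tag{6}
$$

Call a matrix function $F(\sigma)$ *summable* if $F(\sigma)=\int e^{-i\sigma t}\,\mathfrak m(dt)$ for a matrix measure $\mathfrak m$ of finite total variation $\|F\|_1$. Such a function acts on bounded signals by convolution. It acts on $C(\mathbb T^\ell)$ by

$$(Ff)(\theta)=\int\mathfrak m(dt)f(\theta-\omega t).$$

Both actions have norm at most $\|F\|_1$. The second commutes with translations and multiplies the $k$th Fourier coefficient by $F(\omega_k)$. Sums and products of summable functions are summable.

By partial fractions, $G(\sigma)=(i\sigma I-A)^{-1}$ and $HX(i\sigma)$ are summable. So is $(e^{i\sigma T}I-A_D)^{-1}$, because $A_D$ has no eigenvalue on the unit circle. Define

$$
p=Gd_x,\qquad g=Cp+d_y,\qquad \mathcal Td=Hp-(HX)g_e,\tag{7}
$$

where the subscript $e$ selects the first $q_e$ components. In the coordinates $\bar x=x-p$, system (6) reads

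$$\dot{\bar x}=A\bar x+Bu,\qquad y=C\bar x+g.$$

Thus $g$ is an equivalent output disturbance, and $\mathcal Td$ is the value of $v$ when $g_e$ is cancelled exactly through $U$. These noncausal operators are used only in the analysis.

Consider a linear $T$-periodic regulator that exponentially stabilizes (6). Each bounded piecewise continuous $d$ on $\mathbb R$ then has a unique bounded response. The nonlinear problem reduces to two properties of this response.

**Theorem 2.** *Suppose that, for some $\gamma\ge\|\mathcal T\|_1$, $N\ge1$ and $\beta>0$, the following hold.*

- *(a) For every bounded $d$, the response satisfies $\|e\|,\|v\|\le\gamma\|d\|$.*
- *(b) If $d(t)=f(\theta_0+\omega t)$ with $f\in\mathcal P_N$, then $\|e\|,\|v-\mathcal Td\|\le\gamma\beta\|f\|$.*

*Let $\delta\le1/(2\gamma)$. Then all trajectories of (1) with this regulator are bounded, and*

$$
\limsup_{t\to\infty}\sup|e(t)|\le
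\begin{cases}c\,(N^{-s}+\beta)&\text{for }\mathcal D_s,\\ c\,(e^{-N/c}+\beta)&\text{for }\mathcal D_{\rm an},\end{cases}
$$

*with the supremum as in (3). The constant $c$ depends only on $\gamma$ and $\mathcal D$.*

The proof is given in Appendix C. It remains to fulfil (b) for large $N$ while keeping $\gamma$ independent of $N$.

### 4.2 About the Design of the Linear Regulator

Choose $K$ and $L$ such that $A+BK$ is Hurwitz and $A_D(I-LC)$ is Schur. All jumps below occur at the times $t_j$, and their right-hand sides use the regulator states just before the jump.

The first unit produces a residual $\eta$ that does not depend on the control:

$$
\dot{\hat x}=A\hat x+Bu,\qquad \hat x^+=\hat x+L\eta,\qquad \eta=y-C\hat x.\tag{8}
$$

The second is a bank of generalized hold devices with gain $\mu\in(0,1)$:

$$
\dot\zeta_k=i\omega_k\zeta_k,\qquad \zeta_k^+=(1-\mu)\zeta_k+\mu\eta,\qquad |k|<2N.\tag{9}
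$$

Here $\zeta_k\in\mathbb C^q$ and $\zeta_{-k}=\overline{\zeta_k}$. Let

$$
Y(\sigma)=I+C(e^{i\sigma T}I-A_D)^{-1}A_DL,\qquad
\chi_k=\prod_{h=1}^\ell\min\{1,\,2-|k_h|/N\}.
$$

The bank generates an estimate of $g$ and the corresponding steady-state signals:

$$
\begin{aligned}
\hat g_k&=\chi_kY(\omega_k)\zeta_k,&\hat g&=\textstyle\sum_k\hat g_k,\\
x_f&=-\textstyle\sum_kX(i\omega_k)\hat g_{k,e},&u_f&=-\textstyle\sum_kU(i\omega_k)\hat g_{k,e},\qquad y_f=Cx_f+\hat g.
\end{aligned}\tag{10}
$$

The third unit is a stabilizer driven by the washed-out measurements $y-y_f$:

$$
\dot{\check x}=(A+BK)\check x,\qquad \check x^+=\check x+L(y-y_f-C\check x),\qquad u=u_f+K\check x.\tag{11}
$$

The regulator (8)–(11) is real and has order $q(4N-1)^\ell+2n$. The weights $\chi_k$ equal one for $|k|\le N$ and then decrease to zero. This taper is what keeps the peak gain bounded.

Fix an integer $r\ge0$ such that $X(i\sigma)$ and $U(i\sigma)$ are $O(|\sigma|^r)$ at infinity. Set

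$$
\kappa_N=\min_{0<|k|\le4N}|1-e^{i\omega_kT}|,\qquad \beta=\frac{\mu N^{2\ell+r}}{\kappa_N}.\tag{12}
$$

**Lemma 2.** *Suppose $T$ is not aliasing, so that $\kappa_N>0$. There is $\gamma$, independent of $N$ and $\mu$, with the following property. Whenever $\beta\le1/4$, the regulator (8)–(11) exponentially stabilizes (6) and fulfils (a) and (b) of Theorem 2.*

The proof is given in Appendix D. We can now state the main result.

**Theorem 3.** *Suppose Assumptions 1 and 2 hold. There is $\delta_*>0$, independent of $\nu$, $s$ and $\rho$, such that the following holds for $\delta\le\delta_*$. The optimal error $\mathcal E(\nu)$ tends to zero if and only if $T$ is not aliasing. In that case there are $c_1,c_2>0$ such that, for all large $\nu$,*

$$
\begin{aligned}
c_1\nu^{-s/\ell}&\le\mathcal E(\nu)\le c_2\nu^{-s/\ell}&&\text{for }\mathcal D_s,\\
\exp(-\nu^{1/\ell}/c_1)&\le\mathcal E(\nu)\le\exp(-\nu^{1/\ell}/c_2)&&\text{for }\mathcal D_{\rm an}.
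\end{aligned}
$$

*The upper bounds are attained by the linear regulator (8)–(11), which keeps all trajectories bounded and does not use $s$ or $\rho$.*

*Proof.* The aliasing case is Proposition 1, and the lower bounds are Theorem 1. If $T$ is not aliasing, take $\gamma$ from Lemma 2 and set $\delta_*=1/(2\gamma)$. Given $\nu$, let $N$ be the largest integer with $q(4N-1)^\ell+2n\le\nu$. Choose $\mu$ so that $\beta\le e^{-N}/4$, and apply Theorem 2. ∎

**Remark 4.** Measurement noise enters (6) through $d_y$. By Step 3 of Appendix C, noise bounded by $\bar n$ raises the error bound by at most $(2\gamma+1)\bar n$. Enlarging the internal model therefore does not amplify noise.

## 5 Finite-State Digital Regulators

A digital device has finitely many states and may use switching logic, so Theorem 1 does not apply to it. We call (2) a *finite-state regulator* if $z_j$ takes at most $2^M$ values and $y(t_j)$ is read through a quantizer with at most $2^b$ values. The maps $\Phi_j$ and the waveforms $\Psi_j(\cdot,z)$ are otherwise arbitrary.

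Such a regulator has *accuracy* $\varepsilon$ if $\limsup_{t\to\infty}|e(t)|\le\varepsilon$ for each $\Delta\in\mathcal D$, each $\theta(0)$ and each $|x(0)|\le1$. No uniformity is required.

**Theorem 4.** *Let $\mathcal D=\mathcal D_s$ and suppose Assumption 2 holds.*

1. *For every $b_0>0$ there is $c_1>0$ such that, for all small $\varepsilon$, every finite-state regulator with accuracy $\varepsilon$ and $b\le b_0\log(1/\varepsilon)$ has*
$$M\ge c_1\varepsilon^{-\ell/s}.$$
2. *For almost every $T$, if Assumption 1 holds and $\delta\le\delta_*$, then every small accuracy $\varepsilon$ is achieved by a finite-state regulator with*
$$b=O(\log(1/\varepsilon)),\qquad M=O\big(\varepsilon^{-\ell/s}\log(1/\varepsilon)\big).$$

The proof is given in Appendix E. The regulator in part 2 is a fixed-point implementation of (8)–(11). Thus no switching or learning logic can save more than a logarithmic factor of memory over this linear design.

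## 6 An Example

Consider (1) with $H=I$ and

$$
A=\mathrm{diag}(1,2,-1),\quad B=\mathrm{col}(1,1,1),\quad C_e=[-1\ \ 0\ \ 2],\quad C_m=[0\ \ 1\ \ 0].
$$

Here $W(\lambda)=(\lambda-3)/(\lambda^2-1)$. The plant is unstable and non-minimum-phase. Its mode at $2$ is invisible from $e$, so the extra measurement is indispensable. With $U=1/W$,

$$
X(\lambda)=\frac1{\lambda-3}\,\mathrm{col}\Big(\lambda+1,\ \frac{\lambda^2-1}{\lambda-2},\ \lambda-1\Big)
$$

is proper, and Assumption 1 holds for every $T$. For $\mathcal D_s$ and sufficiently small $\delta$, Theorem 3 gives the following.

| $\omega$ | $T$ | Aliasing | Optimal error |
|---|---|---|---|
| $1$ | $10$ | no | $\Theta(\nu^{-s})$ |
| $(1,\sqrt2)$ | $10$ | no | $\Theta(\nu^{-s/2})$ |
| $1$ | $2\pi/1000$ | yes | bounded away from zero |

The first two rows use the transcendence of $\pi$. In the last row the sensor is about 1600 times faster than in the first, and the sampling condition of the linear theory [4] is satisfied. Yet no regulator can remove the error, because the uncertainty may create a harmonic that vanishes at every sample.

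## 7 Conclusion

We have determined how the accuracy of robust sampled-data regulation scales with the order of the regulator under unstructured nonlinear uncertainty. The exponent is fixed by the smoothness of the uncertainty and the number of exosystem frequencies. A linear regulator attains it at every non-aliasing sampling period satisfying Assumption 1, and no continuous nonlinear or adaptive regulator can improve it. The same exponent governs the memory of finite-state regulators.

The upper bounds require known frequencies and a small incremental gain $\delta$. The threshold $\delta_*$ and the constants depend on $T$, and may be poor for slowly sampled unstable plants. For higher relative degree, Assumption 1 excludes nonlinearities that depend on derivatives of the error. Removing that restriction, and closing the logarithmic gap in Theorem 4, remain open.

## Appendix A. Proof of Lemma 1

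We use the following inequality of Montgomery and Vaughan [20]. If the real numbers $\sigma_k$ are separated by at least $\varsigma>0$, then for every interval $I$,

$$
\int_I\Big|\sum_kf_ke^{i\sigma_kt}\Big|^2dt\ge\Big(|I|-\frac{2\pi}{\varsigma}\Big)\sum_k|f_k|^2 .
$$

Let $h=\lceil\ell\log_2N\rceil$ and $f=g^h\in\mathcal P_{hN}$. By Assumption 2, the frequencies of $f(\omega t)$ are separated by $\varsigma=\kappa(2hN)^{-\tau}$. Set $J_N=\lceil4\pi/(\varsigma T)\rceil$, which is $O((N\log N)^\tau)$. The inequality above and the Cauchy–Schwarz inequality give

$$
\max_{t\in I}|g(\omega t)|^{2h}\ge\frac12\sum_k|f_k|^2\ge\frac{\|g\|^{2h}}{2(2hN+1)^\ell}.
$$

For large $N$ we have $2(2hN+1)^\ell\le N^{2\ell}\le4^h$. Taking the $2h$-th root proves the lemma. ∎

## Appendix B. Proof of Proposition 1

In each case we exhibit two admissible plants that produce identical samples under any input, while their errors differ by a fixed signal that does not tend to zero. They receive the same input from any regulator, which proves the claim. Take $\theta(0)=0$ and $a>0$ small.

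*Case 1.* Let $\omega_kT\in2\pi\mathbb Z$ with $k\neq0$, and use (5) with $g=\pm a\sin(k\cdot\theta)$. The samples coincide, and the errors differ by $2a\sin(\omega_kt)$ with $\omega_k\ne0$.

*Case 2.* By Case 1 we may assume that $T$ is not aliasing. Then the multiples of $\omega_1T$ are dense modulo $2\pi$, where $\omega_1$ is the first component of $\omega$. Hence there are $k$ and $\sigma$, with $\sigma$ arbitrarily close to $\sigma_0$, such that $e^{i\sigma T}=e^{i\omega_kT}$ and $|\omega_k|>|\sigma|$.

Since $\xi$ and $\bar\xi$ are independent, there is a real $A'$ close to $A$ with $A'\xi=i\sigma\xi$. Take

$$
\Delta_x=(A'-A)x,\qquad\Delta_y=\mp a\,\mathrm{Re}(C\xi e^{ik\cdot\theta}),\qquad x(0)=\pm a\,\mathrm{Re}\,\xi .
$$

Under a common input, the outputs differ by $2a\,\mathrm{Re}\big(C\xi(e^{i\sigma t}-e^{i\omega_kt})\big)$. This vanishes at every $t_j$. Its error component does not tend to zero, because $C_e\xi\neq0$ and $|\omega_k|\neq|\sigma|$. ∎

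## Appendix C. Proof of Theorem 2

*Step 1: the ideal steady state.* The map $f\mapsto\Delta(\mathcal Tf,\cdot)$ on $C(\mathbb T^\ell)$ has Lipschitz constant at most $\delta\gamma\le1/2$. Its fixed point $d_*$ satisfies $\|d_*\|\le2\rho$. Since $\mathcal T$ commutes with translations, $d_*(\cdot+\varphi)$ is the unique fixed point of

$$f\mapsto\Delta(\mathcal Tf,\cdot+\varphi).\tag{13}$$

Let $E_N$ be the supremum of $\mathrm{dist}(d_*,\mathcal P_N)$ over $\Delta\in\mathcal D$.

For $\mathcal D_s$, the map (13) is $C^s$ in $(f,\varphi)$, so $d_*$ is $C^s$ by the implicit function theorem. Differentiation gives

$$\partial^\alpha d_*=\partial_v\Delta\cdot\mathcal T\partial^\alpha d_*+R_\alpha .$$

Here $R_\alpha$ is a polynomial in the derivatives of $\Delta$ of order at most $|\alpha|$ and in the functions $\mathcal T\partial^{\alpha'}d_*$ with $|\alpha'|<|\alpha|$. Thus $\|\partial^\alpha d_*\|\le2\|R_\alpha\|$. By induction, $\|d_*\|_{C^s}$ is bounded uniformly over $\mathcal D_s$, and (4) yields $E_N\le cN^{-s}$.

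For $\mathcal D_{\rm an}$, each $\Delta$ extends holomorphically, with uniform bounds, to a fixed complex neighbourhood of $\{|v|\le2\gamma\rho\}\times\mathbb T^\ell$. Take complex $|\varphi|\le a_1$ and complex $f$ with $\|f-d_*\|\le a_2$. On this ball, (13) has Lipschitz constant at most $1/2+c(a_1+a_2)$ and moves the centre by at most $ca_1$. Choosing first $a_2$ and then $a_1$ small makes it a contraction of the ball.

Its fixed point is holomorphic in $\varphi$ and equals $d_*(\cdot+\varphi)$ for real $\varphi$. So $d_*$ extends boundedly to a strip of fixed width. Its Fourier coefficients decay exponentially, and $E_N\le ce^{-N/c}$.

*Step 2: the linear response to $d_*$.* Let $d^*(t)=d_*(\theta(t))$, and let $(e^*,v^*)$ be the bounded response of the linear loop to $d^*$. Let $f\in\mathcal P_N$ be a best approximation of $d_*$, so that $\|f\|\le4\rho$. Applying (b) to $f$ and (a) to $d_*-f$ gives

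$$
\|e^*\|,\ \|v^*-\mathcal Td^*\|\le\Lambda:=2\gamma E_N+4\gamma\rho\beta .\tag{14}
$$

*Step 3: the nonlinear loop.* Solutions of (1) exist for all $t\ge0$, and they solve (6) with $d=\Delta(v,\theta)$. The linear loop is causal and exponentially stable, so (a) gives

$$
\sup_{[0,t]}|v|\le c_0|x(0)|+\gamma\Big(\rho+\delta\sup_{[0,t]}|v|\Big),
$$

where $c_0$ may depend on the regulator. Since $\gamma\delta\le1/2$, the signals $v$ and $d$ are bounded, and hence so are all states. These bounds are uniform over the family in (3).

Write $\|w\|_a=\limsup_{t\to\infty}\sup|w(t)|$, with the supremum over that family. After any time $t'$, the difference between the actual response and that of Step 2 has two parts. One is a uniformly decaying free motion, and the other is the response to $d-d^*$ restricted to $[t',\infty)$. Letting $t'\to\infty$ in (a) gives

$$\|e-e^*\|_a,\ \|v-v^*\|_a\le\gamma\|d-d^*\|_a .$$

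On the other hand, $d^*=\Delta(\mathcal Td^*,\theta)$. Therefore, by (14),

$$
\|d-d^*\|_a\le\delta\|v-\mathcal Td^*\|_a\le\delta\big(\gamma\|d-d^*\|_a+\Lambda\big).
$$

It follows that $\|d-d^*\|_a\le2\delta\Lambda$, and $\|e\|_a\le\Lambda+2\gamma\delta\Lambda\le2\Lambda$. Step 1 completes the proof. ∎

## Appendix D. Proof of Lemma 2

Use $\bar x$ and $g$ from (7), and note that $\|p\|,\|g\|\le c\|d\|$. Since $\kappa_N\le2$ and $\beta\le1/4$, we have $\mu\le1/2$.

*Step 1: cascade structure.* Let $\tilde x_j=(\bar x-\hat x)(t_j^-)$. By (8),

$$
\eta_j=C\tilde x_j+g(t_j),\qquad\tilde x_{j+1}=A_D(\tilde x_j-L\eta_j).\tag{15}
$$

This system is stable and does not depend on $N$ or $\mu$, so $\|\eta\|\le c\|d\|$. If $g(t)=g^0e^{i\sigma t}$, then $\eta_j=\eta^0e^{i\sigma t_j}$, where $Y(\sigma)\eta^0=g^0$ and $|\eta^0|\le c|g^0|$.

The bank (9) is stable and is driven by $\eta$ alone. For $t\in[t_j,t_{j+1})$,

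$$
\zeta_k(t)=\mu\sum_{h\ge0}(1-\mu)^he^{i\omega_k(t-t_{j-h})}\eta_{j-h}.\tag{16}
$$

Hence $\|\zeta_k\|\le\|\eta\|$, and each jump of $\zeta_k$ is at most $2\mu\|\eta\|$. Each jump of $x_f$ is therefore at most $c\mu N^{\ell+r}\|d\|\le c\beta\|d\|$.

Between samples, $\dot x_f=Ax_f+Bu_f$. Let $\xi=\bar x-x_f$. The difference $\xi-\check x$ flows with the matrix $A$, and jumps according to

$$
(\xi-\check x)^+=(I-LC)(\xi-\check x)-L(g-\hat g)-(x_f^+-x_f).
$$

The state $\check x$ flows with $A+BK$ and jumps by $LC(\xi-\check x)+L(g-\hat g)$. These two systems are stable and independent of $N$ and $\mu$. The whole loop is thus a cascade of exponentially stable systems, and

$$
\|\xi\|\le c\big(\|g-\hat g\|+\beta\|d\|\big).\tag{17}
$$

Since $C_eX=I$, we also have

$$
e=C_e\xi+g_e-\hat g_e,\qquad v=Hp+Hx_f+H\xi.\tag{18}
$$

*Step 2: condition (a).* For $|w|=1$ we have $|1-(1-\mu)w|^2=\mu^2+(1-\mu)|1-w|^2$. Consequently,

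$$
\Big|\mu\sum_{h\ge0}(1-\mu)^he^{ih\omega_kT}\Big|\le\frac{2\mu}{\kappa_N},\qquad0<|k|\le4N.\tag{19}
$$

Let $\mathcal F_N(\varphi)=\sum_{|h|<N}(1-|h|/N)e^{ih\varphi}$ be the Fejér kernel, which is nonnegative and has mean one. Then

$$
V(\theta):=\sum_k\chi_ke^{ik\cdot\theta}=\prod_{h=1}^\ell(2\mathcal F_{2N}-\mathcal F_N)(\theta_h).
$$

So $|V|\le\bar V:=\prod_h(2\mathcal F_{2N}+\mathcal F_N)(\theta_h)$. The polynomial $\bar V$ is nonnegative, has mean $3^\ell$, and contains only harmonics $|k|<2N$. Its Fourier coefficients are therefore bounded by $3^\ell$. Expanding $\bar V$ and using (19), we obtain for every $\theta$

$$
\mu\sum_{h\ge0}(1-\mu)^h\bar V(\theta+hT\omega)\le3^\ell\Big(1+(4N)^\ell\frac{2\mu}{\kappa_N}\Big)\le c.\tag{20}
$$

Now let $F$ be summable, with measure $\mathfrak m$. By (16),

$$
\sum_k\chi_kF(\omega_k)\zeta_k(t)=\mu\sum_{h\ge0}(1-\mu)^h\int V\big(\omega(t-t_{j-h}-t')\big)\,\mathfrak m(dt')\,\eta_{j-h}.
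$$

By (20), the right-hand side is bounded by $c\|F\|_1\|\eta\|$. Apply this to $F(\sigma)=Y(\sigma)$ and to $F(\sigma)=HX(i\sigma)[I\ \ 0]Y(\sigma)$, both of which are summable. The result is

$$\|\hat g\|,\ \|Hx_f\|\le c\|d\|.$$

Condition (a) now follows from (17) and (18).

*Step 3: condition (b).* Let $d(t)=f(\theta_0+\omega t)$ with $f\in\mathcal P_N$. Then $g(t)=\sum_{|k|\le N}g_ke^{i\omega_kt}$. By Step 1,

$$\eta_j=\sum_{|k|\le N}\eta^k e^{i\omega_kt_j},\qquad Y(\omega_k)\eta^k=g_k,\qquad|\eta^k|\le c\|f\|.$$

Set $\eta^k=0$ for $|k|>N$, and substitute into (16). The harmonic $k$ contributes exactly $\eta^ke^{i\omega_kt}$ to $\zeta_k$. Every other harmonic $k'$ satisfies $0<|k-k'|\le3N$, so by (19) it contributes at most $c\mu\|f\|/\kappa_N$. Hence

$$
|\zeta_k(t)-\eta^ke^{i\omega_kt}|\le cN^\ell\mu\|f\|/\kappa_N .
$$

Insert this into (10). There are fewer than $(4N)^\ell$ terms, their coefficients are bounded by $cN^r$, and $\chi_k=1$ for $|k|\le N$. Therefore

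$$
\|\hat g-g\|\le c\beta\|f\|,\qquad\|Hx_f+(HX)g_e\|\le c\beta\|f\|.
$$

Condition (b) follows from (7), (17) and (18). Take $\gamma$ larger than $\|\mathcal T\|_1$ and the constants obtained in Steps 2 and 3. ∎

## Appendix E. Proof of Theorem 4

*Proof of part 1.* Let $N$ be the largest integer with $a:=\rho N^{-s}>32\varepsilon$. Then $N$ is of order $\varepsilon^{-1/s}$. Choose a maximal $a/2$-separated subset $\mathcal G$ of the ball of radius $a$ in scalar $\mathcal P_N$. The balls of radius $a/2$ centred at its points cover that ball, so comparing volumes gives $\#\mathcal G\ge2^{D_N}$.

Consider the finitely many plants (5) with $g\in\mathcal G$. Choose $j$ so that all of them satisfy $|e(t)|\le a/32$ for $t\ge t_j$. The input on $I=[t_j,t_{j+J_N}]$ is determined, except at the right endpoint, by $z_{j-1}$ and $J_N$ sensor words. Hence some subset $\mathcal G'$ with at least $2^{D_N-M-bJ_N}$ elements shares one input on $I$.

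Let $\mathcal Z$ be the space of first components of the functions $C_ee^{At}\xi$, with the supremum norm on $I$. Its dimension is at most $n$. Fix $g_0\in\mathcal G'$. For $g\in\mathcal G'$, the first error components of the two plants differ by $(g-g_0)(\omega t)$ plus an element of $\mathcal Z$. So $(g-g_0)(\omega t)$ lies within $a/16$ of some $f_g\in\mathcal Z$, and $f_g$ has norm at most $3a$.

By Lemma 1, distinct elements of $\mathcal G'$ differ by at least $a/4$ on $I$. The functions $f_g$ are therefore $a/8$-separated. A second volume comparison gives $\#\mathcal G'\le49^n$. Thus

$$M\ge D_N-bJ_N-6n.$$

Finally, $bJ_N=O(\log N\,(N\log N)^\tau)=o(N^\ell)$, which proves part 1.

*Proof of part 2.* Restrict $T$ to a bounded interval. By Assumption 2, the set of $T$ with $|1-e^{i\omega_kT}|<|k|^{-\ell-\tau-1}$ has measure $O(|k|^{-\ell-1})$. These measures are summable over $k$. By the Borel–Cantelli lemma, almost every $T$ is non-aliasing and satisfies $\kappa_N\ge cN^{-\ell-\tau-1}$. For such $T$, a fixed power $\mu=N^{-a_1}$ gives $\beta\le N^{-s}/4$ for large $N$.

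Round every measurement, and every regulator state after each jump, to a multiple of $N^{-a_2}$. Rounding acts on the linear loop as a sequence of additional bounded jumps. In the cascade of Appendix D, the systems (15) and $(\xi,\check x)$ have fixed gains. The bank (9) has gain at most $1/\mu$, and the maps (10) have gain at most $cN^{\ell+r}$. So the gain from these jumps to every signal is bounded by a fixed power of $N$.

For $a_2$ large enough, rounding therefore contributes at most $N^{-s}$ to $e$ and $v$. Step 3 of Appendix C holds with $\Lambda$ increased by $N^{-s}$, and the accuracy is $cN^{-s}$.

The initial state $|x(0)|\le1$ acts as one more jump. The first inequality of that step then bounds $v$ and $d$, and hence all measurements and states, by a fixed power of $N$. Each real variable thus needs $O(\log N)$ bits and never overflows. There are $O(N^\ell)$ state variables, and taking $N$ of order $\varepsilon^{-1/s}$ completes the proof. ∎
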